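# Elephant random walks on groups: recurrence, speed, and a discontinuity of the drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide, for every infinite Cayley graph and every memory parameter $p<1$, whether the elephant random walk is recurrent. We then show that it has the speed of simple random walk on all Cayley graphs exactly when the memory is subcritical. At and above the critical value, there are groups on which memory slows the walk by an arbitrarily large factor, and groups on which the speed does not exist. The same construction shows that the drift of an ordinary random walk can be discontinuous in the step distribution, even among symmetric measures with one fixed finite generating support. This answers a question of Erschler. We also find the phase transition in the partially overlapping case left open by Naganuma and Yura.

## 1. Introduction

Let $G$ be an infinite group with a finite symmetric generating set $S$ of size $m$ and word length $|\cdot|$. Let $u$ be the uniform measure on $S$. The *elephant random walk* (ERW) with memory $p\in[0,1)$ is $w_n=g_1\cdots g_n$, where $g_1\sim u$. To choose $g_{n+1}$, the walker recalls a uniformly chosen past step. It repeats that step with probability $p$, and otherwise takes a uniformly chosen different generator. Put
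$$\alpha=\frac{mp-1}{m-1}\in[-1,1).$$
The case $\alpha=0$ is simple random walk. The model is due to Schütz and Trimper [ST] on $\mathbb Z$ and to Mukherjee [M] on groups.

We call a walk *recurrent* if a.s. it visits every vertex infinitely often, and *transient* if a.s. it visits every vertex finitely often. For i.i.d. steps with law $\mu$, the *drift* is $\ell(\mu)=\lim \mathbb E|w_n|/n$. We write $\ell=\ell(u)$.

The question behind [M, MT, NY, PQ] is how memory interacts with the geometry of the graph. We answer it for recurrence and for speed.

### Previous results

*Recurrence.* On $\mathbb Z$ the ERW is recurrent iff $\alpha\le1/2$ [CP]. On $\mathbb Z^2$ it is recurrent iff $\alpha<1/2$, and on $\mathbb Z^d$ with $d\ge3$ it is transient (Qin [Q1, Q2]; see also Curien and Laulin [CL]). On the infinite dihedral group with its standard generators it is always recurrent [MT]. Peres and Qin [PQ] proved transience on nonamenable groups, and for lazy walks with $p>0$ on groups of at least cubic growth.

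*Speed.* Mukherjee [M] proved $|w_n|/n\to\ell$ on Cayley trees of degree at least 3, for all $p<1$. He noted that subadditive ergodic theory does not obviously apply. Peres and Qin [PQ] proved $\liminf|w_n|/n>0$ on nonamenable groups.

*Drift.* Erschler [E] asked whether drift and entropy depend continuously on the step distribution; see also the introduction of [L]. On hyperbolic groups the drift is continuous [EK] and even analytic [G1]. For measures supported in a fixed finite set, the discontinuities known to us occur at a limit measure whose support no longer generates the group.

### New results

**Theorem 1.** For every $(G,S)$ and every $p\in[0,1)$, the ERW is recurrent in the following cases and transient in all others:

1. $G$ is virtually $\mathbb Z$ or virtually $\mathbb Z^2$, and has finite abelianization;
2. $G$ is virtually $\mathbb Z$ and $\alpha\le 1/2$;
3. $G$ is virtually $\mathbb Z^2$ and $\alpha<1/2$.

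For example, the square lattice is a Cayley graph of both $\mathbb Z\times D_\infty$ and $D_\infty\times D_\infty$. The first ERW is recurrent iff $p<5/8$. The second is recurrent for all $p<1$.

**Theorem 2.**

(a) On every Cayley graph, $\limsup|w_n|/n\le\ell$ a.s. If $\alpha<1/2$, then $|w_n|/n\to\ell$ in $L^1$. If $G$ is non-elementary hyperbolic, then $|w_n|/n\to\ell$ a.s. for every $p<1$.

(b) For each $\varepsilon\in(0,1/6)$ there are Cayley graphs $\Gamma_1,\Gamma_2$, both with $\ell\ge1/6$, such that for every $\alpha\in[1/2,1)$:

- On $\Gamma_1$, $\limsup\mathbb E|w_n|/n\le\varepsilon$. If $\alpha>1/2$, then also $\limsup|w_n|/n\le\varepsilon$ a.s.
- On $\Gamma_2$, $\liminf\mathbb E|w_n|/n\le\varepsilon$ and $\limsup\mathbb E|w_n|/n\ge1/6$. So $|w_n|/n$ does not converge, even in distribution.

**Theorem 3.** On $\Gamma_1$ there is a continuous family $(\mu_t)_{|t|<1/4}$ of symmetric probability measures, all with support $S$, such that $\mu_0=u$ and
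$$\ell(\mu_0)\ge 1/6,\qquad \ell(\mu_t)\le\varepsilon\quad\text{for all }t\ne0 .$$

Our last result concerns the model of Naganuma and Yura [NY]. Let $V_o\subset\mathbb R^d\setminus\{0\}$ have $m$ elements and let $V_e=-V_o$. The admissible steps are $V_o$ at odd times and $V_e$ at even times, and the first step is uniform. The walker recalls a uniform past step $v$. If $v$ is admissible, it takes $v$ with probability $p$. If not, it takes $-v$ with probability $q$. In either case the remaining probability is spread evenly over the other admissible steps. Let $\mathbf S_n$ be the position.

The paper [NY] proves limit theorems when $V_o\cap V_e=\emptyset$. It leaves open the partially overlapping case, which includes the brick-wall lattice $V_o=\{\pm e_1,e_2\}$. Define
$$W_\kappa(n)=n,\quad n\log(n+1),\quad n^{2\kappa}\qquad\text{for }\kappa<\tfrac12,\quad\kappa=\tfrac12,\quad\kappa>\tfrac12\text{ respectively.}$$

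**Theorem 4.**

(a) If $\emptyset\ne V_o\cap V_e\ne V_o$ and $p<1$, then $\mathbb E|\mathbf S_n|^2\asymp W_\alpha(n)$ as $n\to\infty$, for every $q$.

(b) On the brick-wall lattice, the walk is recurrent if $p<2/3$ and transient if $2/3\le p<1$.

(c) On the hexagonal lattice with $(p,q)\ne(1,1)$, it is recurrent if $p-q<2/3$ and transient otherwise.

We do not claim almost sure convergence on general groups when $\alpha<1/2$. We also do not address the entropy part of Erschler's question.

## 2. Preliminaries and proof of Theorem 2(a)

Write $\mathbb E_n$ for conditional expectation given the past $\mathcal F_n$, and $\Delta Z_n=Z_{n+1}-Z_n$. Write $\mathbb P^0,\mathbb E^0$ for simple random walk. Constants, including those in $O(\cdot)$, are deterministic.

For $\kappa\in[-1,1)$ let $\gamma_n=\gamma_n(\kappa)=\prod_{k=2}^{n-1}(1+\kappa/k)$. Then $\gamma_n\sim cn^\kappa$ and $\gamma_n^2\sum_{k\le n}\gamma_k^{-2}\asymp W_\kappa(n)$.

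Say that a real adapted process $Z$ *has exponent $\kappa$* if $Z_0$ and the increments are bounded and $\mathbb E_n\Delta Z_n=\kappa Z_n/n+O(1/n)$. For $M_n=Z_n/\gamma_n$ and $n\ge2$ we then have
$$\Delta M_n=\frac{\Delta Z_n-\kappa Z_n/n}{\gamma_{n+1}}=O\Big(\frac1{\gamma_n}\Big),\qquad \mathbb E_n\Delta M_n=O\Big(\frac1{n\gamma_n}\Big).\tag{1}$$
Apply Azuma's maximal inequality to the martingale part of $M$, and Cauchy–Schwarz to its predictable part. This gives
$$\mathbb P\Big(\max_{n\le k\le2n}|Z_k|\ge x\sqrt{W_\kappa(n)}\Big)\le Ce^{-cx^2}.\tag{2}$$

Let $N_n(s)$ count the steps equal to $s$ up to time $n$. The conditional law of $g_{n+1}$ is
$$\pi_n(s)=\frac1m+\alpha\,\frac{N_n(s)-n/m}{n},\qquad \pi_0=u.$$
So $N_n(s)-n/m$ has exponent $\alpha$. By (2), $N_n(s)/n\to1/m$ a.s., and for some $\eta>0$,
$$\mathbb P(|\pi_n-u|>n^{-\eta})=O(n^{-3}).\tag{3}$$
Also $|\pi_{n+1}-\pi_n|=O(1/n)$.

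The next lemma is a version of the comparison used in [CL].

**Lemma 5.** If the event $A$ is determined by $g_{j+1},\dots,g_n$, then for every $h>0$,
$$\mathbb P\Big(A,\ \max_{j\le k<n}|\pi_k-u|\le h\ \Big|\ \mathcal F_j\Big)\le \mathbb P^0(A)^{3/4}e^{C(n-j)h^2}.$$

*Proof.* These steps have density $D=\prod_{k=j}^{n-1}m\pi_k(g_{k+1})$ with respect to i.i.d. uniform steps. Every probability $\pi$ on $S$ satisfies $\sum_su(s)(m\pi(s))^4\le1+C|\pi-u|^2$. Successive conditioning gives $\mathbb E^0[D^4;\max_k|\pi_k-u|\le h]\le(1+Ch^2)^{n-j}$. Now apply Hölder's inequality. ∎

*Proof of Theorem 2(a).* Fix $\delta>0$ and choose $k$ with $\mathbb E^0|w_k|\le(\ell+\delta/2)k$. Cutting time into blocks of length $k$ and using Hoeffding's inequality gives $\mathbb P^0(|w_n|\ge(\ell+\delta)n)\le Ce^{-cn}$.

Apply Lemma 5 to $w_j^{-1}w_n$, with $j=\lceil\sqrt n\rceil$ and $h=j^{-\eta}$. The exponential factor is $e^{o(n)}$. So (3) and Borel–Cantelli give $\limsup|w_n|/n\le\ell+\delta$ a.s.

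On a non-elementary hyperbolic group one also has $\mathbb P^0(|w_n|\le(\ell-\delta)n)\le Ce^{-cn}$ [G2]. The same argument then gives the matching lower bound.

Finally let $\alpha<1/2$ and $j=\lceil\delta n\rceil$. By (2) there is $L$ such that $\max_{j\le k<n}|\pi_k-u|\le L/\sqrt n$ with probability at least $1-\delta$. Lemma 5 and Kingman's theorem for simple random walk give
$$\mathbb P\big(\big||w_j^{-1}w_n|-\ell(n-j)\big|>\delta n\big)\le\delta+o(1).$$
Since $|w_j|\le j$ and $\delta$ is arbitrary, $|w_n|/n\to\ell$ in probability, and hence in $L^1$. ∎

## 3. A recurrence criterion

Lyapunov functions were first applied to the ERW by Qin [Q1]. We need a version that allows different exponents in different directions and an oscillating covariance.

**Proposition 6.** Let $r\in\{1,2\}$. Let $Y_n\in\mathbb R^r$ be adapted, with $Y_0$ and the increments bounded. Let $A=\mathrm{diag}(\kappa_1,\dots,\kappa_r)$ with $1>\kappa_1\ge\kappa_r\ge-1$. Suppose there are $\eta>0$, uniformly bounded adapted symmetric matrices $\Psi_n$, and events $\mathcal G_n\in\mathcal F_n$ with $\mathbb P(\mathcal G_n^c)=O(n^{-3})$, such that on $\mathcal G_n$
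$$\mathbb E_n\Delta Y_n=AY_n/n+O(1/n),\tag{H1}$$
$$\mathbb E_n[\Delta Y_n\Delta Y_n^{\top}]=I+\Psi_n-\mathbb E_n\Psi_{n+1}+O(n^{-\eta}).\tag{H2}$$
If $\kappa_1\ge1/2$, suppose also that (H1) holds everywhere and that $(\Psi_n)_{11}=0$. Put $M_n=Y_n^{(1)}/\gamma_n(\kappa_1)$.

(a) If $\kappa_1>1/2$, then $M_n$ converges a.s. to a nonzero limit. If $\kappa_1=1/2$, then
$$\mathbb P\big(|M_n|\le(\log n)^{1/3}\big)=O\big((\log n)^{-1/6}\big).$$

(b) If $\kappa_1<1/2$, or if $r=1$ and $\kappa_1=1/2$, then $\liminf|Y_n|<\infty$ a.s. Otherwise $|Y_n|\to\infty$ a.s.

*Proof.* We may decrease $\eta$, and in particular assume $\eta\le1/2$.

**Step 1: anticoncentration.** Let $\kappa_1\ge1/2$. By (2) we may assume $\mathbb E|Y_k^{(1)}|/k=O(k^{-\eta})$. Then (1) and (H2) give
$$\mathbb E\big|\mathbb E_k(\Delta M_k)^2-\gamma_{k+1}^{-2}\big|=O(k^{-\eta}\gamma_k^{-2}).$$
By Taylor's formula, $\varphi_k(t)=\mathbb Ee^{itM_k}$ satisfies
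$$\big|\varphi_{k+1}(t)-e^{-t^2/(2\gamma_{k+1}^2)}\varphi_k(t)\big|\le C\Big(\frac{|t|}{k\gamma_k}+\frac{t^2}{k^\eta\gamma_k^2}+\frac{|t|^3}{\gamma_k^3}\Big).$$
For $2\le j<n$ put $s_j=j^{1/2-\kappa_1}$ and $v_{j,n}=\sum_{k=j+1}^n\gamma_k^{-2}$. Iterating from $j$ to $n$ gives
$$|\varphi_n(t)|\le e^{-t^2v_{j,n}/2}+Cj^{-\eta}\big(|ts_j|+|ts_j|^3\big).$$
Esseen's inequality, $\mathbb P(|M_n|\le x)\le Cx\int_{-1/x}^{1/x}|\varphi_n|$, now yields
$$\mathbb P(|M_n|\le ys_j)\le Cys_jv_{j,n}^{-1/2}+Cj^{-\eta}(y^{-1}+y^{-3})\qquad(y>0).\tag{4}$$

If $\kappa_1>1/2$, then $M_n$ converges a.s. by (1), and $v_{j,\infty}\asymp s_j^2$. Let $n\to\infty$, then $j\to\infty$, then $y\to0$ in (4). This shows that the limit is a.s. nonzero, so $|Y_n|\to\infty$.

If $\kappa_1=1/2$, take $j=2$ and $y=(\log n)^{1/3}$ to complete (a). Taking $j=\lfloor n/2\rfloor$ instead gives
$$\mathbb P\big(|M_n|\le(\log n)^{-2}\big)=O\big((\log n)^{-2}\big).\tag{5}$$
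In this case $M$ is a martingale with bounded increments plus a convergent series. So a.s. it either converges or oscillates between $\pm\infty$, and (a) excludes convergence. This proves (b) for $r=1$, $\kappa_1=1/2$.

The case $r=1$, $\kappa_1<1/2$ reduces to $r=2$ by adjoining an independent simple random walk as another coordinate. So assume $r=2$ from now on.

**Step 2: Lyapunov functions.** Let $\theta=\eta/2$. Let $f_\pm$ be smooth functions equal to $\log|y|\pm|y|^{-\theta}$ for $|y|\ge1$, and set
$$F_n^\pm=f_\pm(Y_n)+\tfrac12\mathrm{tr}\big(\Psi_n\nabla^2f_\pm(Y_n)\big).$$
These processes equal $\log^+|Y_n|+O(1)$ and have bounded increments.

Expand $\mathbb E_n\Delta F_n^\pm$ to second order. The terms containing $\Psi$ cancel, up to $O(|Y_n|^{-3})$. The Laplacian of $f_\pm$ is $\pm\theta^2|y|^{-2-\theta}$, and $n^{-\eta}\le C|Y_n|^{-\eta}$ because $|Y_n|\le Cn$. Hence on $\mathcal G_n$, for $|Y_n|$ large,
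$$\mathbb E_n\Delta F_n^\pm=\frac{\langle Y_n,AY_n\rangle}{n|Y_n|^2}\pm\frac{\theta^2}{2}|Y_n|^{-2-\theta}+O\big(|Y_n|^{-2-\eta}\big)+O\big(n^{-1}|Y_n|^{-\theta}\big).$$
The first error is at most $\frac{\theta^2}4|Y_n|^{-2-\theta}$ for $|Y_n|$ large. So is the second if $|Y_n|^2\le cn$ with $c$ small, and otherwise it is $O(n^{-1-\theta/2})$. Thus there is $r_0$ such that on $\{|Y_n|>r_0\}$,
$$\mathbb E_n\Delta F_n^-\le\kappa_1/n+e_n,\qquad \mathbb E_n\Delta F_n^+\ge-1/n-e_n.\tag{6}$$
Here $e_n=Cn^{-1-\theta/2}+C\mathbf 1_{\mathcal G_n^c}$, so that $\sum_{k\ge n}\mathbb Ee_k=O(n^{-\theta/2})$.

**Step 3: recurrence for $\kappa_1<1/2$.** Fix $\max(\kappa_1,0)<\beta<\beta'<1/2$. We first claim that
$$\text{a.s., for all large }n,\qquad\max_{n\le k\le4n}|Y_k|>n^{\beta'}.\tag{7}$$
For large $n$ and $k\ge n$, the process $|Y_k|^2+\mathrm{tr}\,\Psi_k$ has conditional drift at least 1 on $\mathcal G_k\cap\{|Y_k|\le n^{\beta'}\}$. Stop it when this event first fails. Optional stopping and Markov's inequality give
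$$\mathbb P\Big(\max_{n\le k\le2n}|Y_k|\le n^{\beta'}\Big)=O(n^{2\beta'-1}).$$
Borel–Cantelli along powers of 2 proves (7).

For large $N$ let $\sigma$ be the first $n\ge N$ with $|Y_n|\le n^\beta$. The process $F_n^--\beta\log n$, $n\ge N$, stopped at $\sigma$, is bounded below and has drift at most $e_n$ by (6). By the Robbins–Siegmund theorem it converges a.s. So $|Y_n|/n^\beta$ is bounded on $\{\sigma=\infty\}$, and (7) shows that $\sigma<\infty$ a.s.

Let $\tau$ be the first $k\ge\sigma$ at which $|Y_k|\le r_0$, or $|Y_k|>\sigma^{\beta'}$, or $k=4\sigma$. By (6),
$$\mathbb E[\log^+|Y_\tau|\mid\mathcal F_\sigma]\le\beta\log\sigma+C+\mathbb E\Big[\sum_ke_k\Bigm|\mathcal F_\sigma\Big].$$
Hence for $B\in\mathcal F_j$ and $N\ge j$,
$$\mathbb P(B,\ |Y_\tau|>\sigma^{\beta'})\le(\beta/\beta')\,\mathbb P(B)+C/\log N.$$
By (7), the probability that $r_0<|Y_\tau|\le\sigma^{\beta'}$ tends to 0 as $N\to\infty$. So the event $H=\{|Y_k|\le r_0\text{ infinitely often}\}$ satisfies
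$$\mathbb P(B\cap H)\ge(1-\beta/\beta')\,\mathbb P(B).$$
By approximation this extends to all $B\in\mathcal F_\infty$. Taking $B=H^c$ gives $\mathbb P(H)=1$.

**Step 4: transience for $\kappa_1=1/2$.** Fix $r_1\ge r_0$. Put $R=\sqrt n\log^2n$ and $H_n=\{\min_{n\le k\le2n}|Y_k|\le r_1\}$. By (5), (2) and Azuma's inequality, outside an event of probability $O((\log n)^{-2})$ we have
$$|M_n|\ge(\log n)^{-2},\qquad\max_{n\le k\le2n}|Y_k|\le R,\qquad\max_{n\le k\le2n}|M_k-M_n|\le\tfrac12(\log n)^{1/3}.$$
Let $\tau$ be the first $k\ge n$ at which $|Y_k|\le r_1$, or $|Y_k|>R$, or $k=2n$. Set
$$B_n=\{(\log n)^{-2}\le|M_n|\le(\log n)^{1/3},\ |Y_n|\le R\},\qquad H_n'=B_n\cap\{|Y_\tau|\le r_1\}.$$
For large $n$, outside the exceptional event, $H_n$ implies $H_n'$.

On $B_n$ we have $F_n^+\ge\log R-C\log\log n$ and $F_\tau^+\le(1-\mathbf 1_{H_n'})\log R+C$. Optional stopping in (6) therefore gives
$$\mathbb P(H_n')\log R\le C\,\mathbb P(B_n)\log\log n+O(n^{-\theta/2}).$$
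By (a), $\mathbb P(H_n)=O((\log n)^{-7/6}\log\log n)$. This is summable along powers of 2, so $|Y_n|\to\infty$ a.s. ∎

## 4. Proof of Theorem 1

### 4.1 Groups that are virtually $\mathbb Z^r$, with $r\in\{1,2\}$

Let $Z\cong\mathbb Z^r$ be a normal subgroup of finite index. Conjugation defines a representation $R:G\to GL_r(\mathbb R)$ with finite image. Choose a transversal $T$ for $Z$, put $k(zt)=z$ for $z\in Z$ and $t\in T$, and set
$$b(g)=\frac1{|T|}\sum_{t\in T}\big(k(gt)-R(g)k(t)\big).$$
The summand is unchanged if $t$ is replaced by another element of $Zt$. It follows that $b(gh)=b(g)+R(g)b(h)$, and $b(z)=z$ for $z\in Z$. So $g\cdot y=R(g)y+b(g)$ is an affine action of $G$ on $\mathbb R^r$, and bounded sets have finite preimages under $b$.

Write $\mathbb R^r=U_0\oplus U_1$, where $U_0$ is the space of $R$-fixed vectors and $U_1$ is its invariant complement. Split $b=b_0+b_1$ accordingly. Then $b_0$ is a homomorphism whose image spans $U_0$. Conversely, a nonzero homomorphism $G\to\mathbb R$ restricts to a nonzero invariant linear form on $Z$. Hence $U_0=0$ iff $G$ has finite abelianization.

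Let $\mu$ be a fully supported probability on $S$. The operator $\sum_s\mu(s)R(s)$ fixes no nonzero vector of $U_1$, by strict convexity of an invariant Euclidean norm. So there is a unique $z(\mu)\in U_1$, smooth in $\mu$, with
$$\sum_s\mu(s)\big(R(s)z(\mu)+b_1(s)\big)=z(\mu).$$
The orbit of $z(u)$ is the harmonic realization of Kotani and Sunada [KS]. We let the realization follow the current step law, and set
$$Y_n=w_n\cdot z(\pi_n).$$
If $p>0$, then $\pi_n$ stays in a compact set of fully supported measures, on which $z$ is Lipschitz. If $p=0$, we modify $z$ outside a neighbourhood of $u$ to make it Lipschitz on the whole simplex. In both cases,
$$\Delta Y_n=R(w_n)\big(g_{n+1}\cdot z(\pi_n)-z(\pi_n)\big)+O(1/n).$$

Take $\mathcal G_n=\{|\pi_n-u|\le n^{-\eta}\}$. On $\mathcal G_n$, and everywhere if $p>0$, the $U_1$-component of $\mathbb E_n\Delta Y_n$ is $O(1/n)$. Since $\sum_sb_0(s)=0$, the $U_0$-component is $\alpha b_0(w_n)/n$. This is (H1), with $A=\alpha$ on $U_0$ and $A=0$ on $U_1$.

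For (H2), write $z=z(u)$ and
$$\Sigma=\frac1m\sum_s(s\cdot z-z)(s\cdot z-z)^\top.$$
Let $\bar\Sigma$ be the average of $Q\Sigma Q^\top$ over $Q\in R(G)$. A linear form in the kernel of $\bar\Sigma$ is constant on the orbit $G\cdot z\supset z+Z$, so it is zero. We may therefore choose coordinates with $\bar\Sigma=I$. Then $R(G)$ is orthogonal and $U_0\perp U_1$, so we may also take $A$ diagonal with decreasing entries.

The walk induced by $u$ on the finite group $R(G)$ is irreducible with uniform stationary law. So the Poisson equation
$$\Psi(Q)-\frac1m\sum_s\Psi(QR(s))=Q\Sigma Q^\top-I$$
has a unique solution of mean zero, and $\Psi_n=\Psi(R(w_n))$ satisfies (H2).

If $\kappa_1\ge1/2$, then $p>0$ and the first basis vector lies in $U_0$. The $(1,1)$ entry of the right-hand side is then constant, hence zero. So $(\Psi_n)_{11}=0$, as required.

Proposition 6 now gives transience outside the three listed cases. In those cases, it shows that a.s. some vertex is visited infinitely often. Since $\pi_n\to u$ a.s., the conditional probability of next following a given word of length $k$ tends to $m^{-k}$. By the conditional Borel–Cantelli lemma, every vertex is visited infinitely often.

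### 4.2 All other groups

By the theorems of Gromov and Varopoulos [W, §§3, 14], every other infinite finitely generated group satisfies
$$\sup_xu^{*k}(x)\le Ck^{-3/2}.\tag{8}$$
It suffices to show that $\sum_n\mathbb P(w_n=x)<\infty$ for each $x$.

Suppose first that $\alpha<0$. Apply Lemma 5 with $n-j=\lfloor n/\log n\rfloor$ and $h=L\sqrt{(\log n)/n}$. For $L$ large, (2) and (8) give
$$\mathbb P(w_n=x)\le C(n/\log n)^{-9/8}+Cn^{-2}.$$

For $\alpha\ge0$ we use isolated steps, following [PQ]. Each step after the first is, with probability $\alpha$, a copy of a uniform earlier step. Otherwise it is a fresh sample from $u$. Call step $k\le n$ *isolated* if it is fresh and is not copied by time $n$. This has probability at least $(1-\alpha)(k-1)/(n-1)$.

Changing one copying decision changes the number $J$ of isolated steps by at most 3. So McDiarmid's inequality gives $\mathbb P(J\le cn)\le Ce^{-cn}$. Given the copying decisions and all other steps, the isolated steps are i.i.d. with law $u$.

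Let $Pf=f*u$, a self-adjoint contraction of $\ell^2(G)$. For a probability $f$, (8) and the spectral theorem give
$$\|f\|_2^2-Ck^{-3/2}\le\|f\|_2^2-\|P^kf\|_2^2\le k\big(\|f\|_2^2-\|Pf\|_2^2\big).$$
Taking $k$ to be a large multiple of $\|f\|_2^{-4/3}$ yields $\|Pf\|_2^2\le\|f\|_2^2-c\|f\|_2^{10/3}$.

Translations preserve the norm. So a product of $j$ independent uniform steps, interspersed with fixed group elements, has a law of squared $\ell^2$-norm $O(j^{-3/2})$. Split $w_n$ into two such products and apply Cauchy–Schwarz. This gives $\mathbb P(w_n=x)=O(n^{-3/2})$, and Theorem 1 follows. ∎

## 5. Proofs of Theorems 2(b) and 3

We build a group in which the walk writes down a geodesic of a tree, one edge per step. Some rarely used generators can write a geodesic much faster, but only if its letter frequencies violate the law of the iterated logarithm throughout. Simple random walk seldom produces such geodesics, while the perturbed walks almost always do.

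### 5.1 Atypical words

Let $F$ be the free group with alphabet $\mathbb A=\{a^{\pm1},b^{\pm1}\}$ and word length $\|\cdot\|$. We identify its elements with reduced words; subwords are contiguous. Let $\#_s(v)$ count the letter $s$ in $v$, and set
$$\mathrm{disc}(v)=\max_{s\in\mathbb A}\big|\#_s(v)-\|v\|/4\big|,\qquad\psi(k)=\Lambda\sqrt k\,(\log(k+1))^{1/4}.$$
A nonempty word $v$ is *atypical* if $\mathrm{disc}(v)\ge\psi(\|v\|)$. This property is invariant under inversion. Let $\mathrm{cov}_T(v)$ count the positions of $v$ that lie in an atypical subword of length at most $T$, and put $\mathrm{cov}=\mathrm{cov}_\infty$.

A uniform reduced word of length $k$ is a segment of the stationary non-backtracking chain on $\mathbb A$. Apply the law of the iterated logarithm to this finite chain in both time directions. It shows that $\mathrm{disc}(v)/\psi(\|v\|)$ is a.s. bounded over the subwords $v$ containing a given position. We can therefore fix $\Lambda$ so large that, for every $k$,
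$$\mathbb E\,\mathrm{cov}(v)\le k/20\qquad\text{for a uniform reduced word }v\text{ of length }k.\tag{9}$$

Fix an integer $K\ge\max(100,7/\varepsilon)$ and a set $\mathcal T$ of positive integers. Call $v$ *compressible* if $\|v\|\in\mathcal T$ and every subword of $v$ of length at least $\|v\|/K$ is atypical.

### 5.2 The group

We use a lamp group in the style of P. Hall's finitely generated groups with large centre. Let $L$ be the group of $3\times3$ matrices over the group ring $\mathbb F_2[F]$ generated by the symmetric set
$$S_L=\{I+E_{12},\ I+E_{23}\}\cup\{\mathrm{diag}(1,v,1):1\le\|v\|\le K\}.$$
For $z\in\mathbb F_2[F]$ put $\zeta(z)=I+zE_{13}$. We need two facts.

- **(L1)** The entries of a product of $k$ generators are supported on words of length at most $Kk$.
- **(L2)** Every $\zeta(z)$ is a central element of $L$. For $v\in F$, the element $\zeta(v)$ has length at most $4\lceil\|v\|/K\rceil+4$.

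The first is immediate, as is the fact that $\zeta(z)$ commutes with the generators. For the rest, $I+vE_{12}$ is the conjugate of $I+E_{12}$ by $\mathrm{diag}(1,v,1)$, and its commutator with $I+E_{23}$ is $\zeta(v)$.

Let $\mathcal E$ be the set of edges of the Cayley tree of $F$. Write $[x,y]\in\mathbb F_2[\mathcal E]$ for the geodesic from $x$ to $y$, so that $[x,y]+[y,z]=[x,z]$. Define
$$\widehat G=\Big(\mathbb F_2[\mathcal E]\times\bigoplus_{y\in F}L\Big)\rtimes F,$$
where $F$ acts by left translation on edges and on the indices $y$. Write its elements as $(\phi,\lambda,x)$.

For a finitely supported family $z=(z_y)_{y\in F}$ in $\mathbb F_2[F]$, put $\zeta(z)=(\zeta(z_y))_y$ and
$$\Theta(z)=\sum_{y\in F}\ \sum_{\substack{v\in\mathrm{supp}\,z_y\\ v\text{ compressible}}}[y,yv].$$
The map $\Theta$ is linear and $F$-equivariant. Together with (L2), this shows that the elements $(\Theta(z),\zeta(z),e)$ form a normal subgroup $N$ of $\widehat G$.

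Let $G_0\le\widehat G/N$ be generated by the finite symmetric set $S_0$ consisting of:

- the *slow* generators $([e,s],1,s)$, for $s\in\mathbb A$;
- the *fast* generators $(0,1,v)$, for $\|v\|\le K$;
- the *lamp* generators $(0,\lambda,e)$, where $\lambda_e\in S_L$ and $\lambda_y=1$ for $y\ne e$.

These remain distinct modulo $N$, since the matrices in $S_L$ have zero $(1,3)$ entry. Fast and lamp generators are called *rare*.

**Lemma 7.** Let $g\in G_0$ be a product of $n$ generators, $R$ of them rare, and let $x$ be its image in $F$. Let $T_n$ be the largest element of $\mathcal T\cup\{0\}$ that is at most $2Kn$.

(a) $2|g|\ge\|x\|-\mathrm{cov}_{T_n}(x)-(K+2)R$.

(b) If $x$ is compressible or $\|x\|\le n/K$, then $|g|\le5n/K+(K+5)R+9$.

*Proof.* (a) Evaluate the given word and a shortest word for $g$ in $\widehat G$, obtaining $(\phi,\lambda,x)$ and $(\phi',\lambda',x)$. For some $z$ we have $\phi+\phi'=\Theta(z)$ and $\lambda'_y\lambda_y^{-1}=\zeta(z_y)$ for all $y$.

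Let $k_y\le2n$ be the total number of lamp generators that the two words apply at $y$. By (L1), every $v\in\mathrm{supp}\,z_y$ has $\|v\|\le Kk_y$.

The chain $\phi$ differs from $[e,x]$ on at most $KR$ edges. The chain $\phi'$ has at most $k'$ edges, where $k'$ is the number of slow generators in the shortest word. So all but $KR+k'$ edges of $[e,x]$ lie on a path $[y,yv]$ with $v\in\mathrm{supp}\,z_y$ compressible.

Fix $y$. Any geodesic from $y$ that meets $[e,x]$ enters it at the vertex nearest to $y$, and then follows it in one of two directions. So the paths $[y,yv]$ together cover at most two segments of $[e,x]$, namely the longest intersection in each direction.

Each such segment is a subword of $v$ or $v^{-1}$ for a compressible $v\in\mathrm{supp}\,z_y$. Either its length is less than $\|v\|/K\le k_y$, or it is an atypical subword of $x$ of length at most $T_n$. Therefore
$$\|x\|-\mathrm{cov}_{T_n}(x)\le KR+k'+2\sum_yk_y\le KR+2|g|+2R.$$

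(b) In the given word, replace each slow generator by the corresponding fast one. Replace each original fast generator by its spelling in slow ones. The resulting element $g'$ has the same lamps and endpoint, and its edge chain is $\phi+[e,x]$. Hence $g=([e,x],1,e)\,g'$.

The new fast letters form at most $R+1$ runs. Merging them in groups of $K$ gives $|g'|\le n/K+(R+1)+KR$.

If $\|x\|\le n/K$, then $([e,x],1,e)$ has length at most $2n/K$: go to $x$ by slow generators and return by fast ones. If $x$ is compressible, this element equals, modulo $N$, the lamp $\zeta(x)$ placed at $e$. Since $\|x\|\le n+KR$, (L2) bounds its length by $4n/K+4R+8$. Adding the bounds proves (b). ∎

### 5.3 The Cayley graphs

For $|t|<1/4$ let $\sigma_t(a^{\pm1})=\frac14+t$ and $\sigma_t(b^{\pm1})=\frac14-t$. Define a probability $\nu_t$ on $S_0$ by choosing:

- with probability $1-K^{-2}$, a slow generator whose letter has law $\sigma_t$;
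- with probability $K^{-2}/2$, a fast generator with law $K^{-1}\sum_{k=1}^K\sigma_t^{*k}$;
- with probability $K^{-2}/2$, a uniform lamp generator.

Each $\nu_t$ is symmetric with support $S_0$, and $\nu_0$ has rational values.

To turn $\nu_0$ into a uniform measure, choose $m$ so that all $m\nu_0(g)$ are integers. In a large finite elementary abelian 2-group $D$, choose sets $D_g=D_{g^{-1}}\subset D\setminus\{0\}$ of size $m\nu_0(g)$. Put
$$S=\bigcup_{g\in S_0}\{g\}\times D_g,\qquad G=\langle S\rangle\le G_0\times D,\qquad\mu_t(g,d)=\frac{\nu_t(g)}{|D_g|}.$$
Then $\mu_0=u$. The projection $G\to G_0$ has finite kernel and maps $S$ onto $S_0$. So it changes word lengths by $O(1)$.

Let $\Gamma_1$ be the Cayley graph of $(G,S)$ when $\mathcal T$ contains all positive integers. Let $\Gamma_2$ be the one obtained from
$$\mathcal T=\mathbb N\cap\bigcup_k[t_k,t_k^2],\qquad t_1=10,\quad t_{k+1}=2^{t_k}.$$

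For a walk $w_n$ on $G$, let $x_n$ be its image in $F$ and let $R_n$ count its rare steps. For every ERW and every $\mu_t$-walk, $R_n/n\to K^{-2}$ a.s.

### 5.4 Lower bounds

A uniform slow step increases $\|x_n\|$ by at least $1/2$ on average, and a rare step changes it by at most $K$. By (3), every ERW therefore satisfies $\liminf\mathbb E\|x_n\|/n\ge1/2-1/K$. Moreover
$$\tfrac12-\tfrac1K-\tfrac1{10}-\tfrac{K+2}{K^2}>\tfrac13 .$$
So by Lemma 7(a), along any sequence of times,
$$\mathbb E\,\mathrm{cov}_{T_n}(x_n)\le n/10+o(n)\quad\Longrightarrow\quad\mathbb E|w_n|\ge n/6\text{ eventually.}\tag{10}$$

For simple random walk, the law of $x_n$ is a mixture of convolution powers of $\sigma_0$. Hence $x_n$ is uniform given its length. Since $\mathbb E^0\|x_n\|\le2n$, (9) gives
$$\mathbb E^0\mathrm{cov}(x_n)\le n/10.\tag{11}$$
Thus $\ell\ge1/6$ on both graphs.

Now consider any ERW on $\Gamma_2$ at the times $n=\lfloor t_{k+1}/(3K)\rfloor$. Here $T_n\le t_k^2=O(\log^2n)$. Cut $[0,n]$ into blocks of $B=\lceil\log^3n\rceil$ steps, the last one possibly shorter. Let $v_1,v_2,\dots$ be the increments of $(x_j)$ over the blocks.

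The geodesics of the blocks cover $[e,x_n]$, and each meets it in a segment. An edge of such a segment that is counted by $\mathrm{cov}_{T_n}(x_n)$ is either among its first or last $T_n$ edges, or is counted by $\mathrm{cov}(v_i)$. Therefore
$$\mathrm{cov}_{T_n}(x_n)\le\sum_i\big(\mathrm{cov}(v_i)+2T_n\big).$$
By (3), the steps of a block starting after time $\sqrt n$ are within $O(Bn^{-\eta/2})=o(1)$ of i.i.d. uniform steps in total variation. Since $\mathrm{cov}(v_i)\le KB$ and $T_n=o(B)$, (11) gives the hypothesis of (10). Thus $\limsup\mathbb E|w_n|/n\ge1/6$ on $\Gamma_2$.

### 5.5 Upper bounds

Let $A_n$ be the event that every subword of $x_n$ of length at least $n/K^2$ is atypical. Suppose $\mathcal T$ contains all integers in $(n/K,Kn]$. This holds for all $n$ on $\Gamma_1$, and for $n=Kt_k$ with $k$ large on $\Gamma_2$. Then on $A_n$, either $\|x_n\|\le n/K$ or $x_n$ is compressible. By Lemma 7(b),
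$$\frac{|w_n|}n\le\frac5K+(K+5)\frac{R_n}n+O(1/n)\qquad\text{on }A_n.$$
The right side tends a.s. to $6/K+5/K^2<\varepsilon$.

It remains to prove that $\mathbb P(A_n)\to1$ for the walks in Theorems 2(b) and 3, and that $A_n$ holds eventually a.s. when $\alpha>1/2$.

**The ERW with $\alpha\ge1/2$.** Let $\chi:F\to\mathbb Z$ be the exponent sum of $a$. Put $Z_n=\chi(x_n)$ and $M_n=Z_n/\gamma_n(\alpha)$. Then $\mathbb E_n\Delta Z_n=\alpha Z_n/n$, so $(M_n)_{n\ge2}$ is a martingale. By (3), Proposition 6 applies to a constant multiple of $Z$, with $r=1$ and $\Psi=0$.

For large $n$, and $1\le i<j\le n$ with $j-i\ge n/(2K^3)$, we have $\gamma_j-\gamma_i\ge cn^\alpha$. Hence
$$|Z_j-Z_i|\ge cn^\alpha|M_n|-2\max_{1\le k\le n}\gamma_k|M_k-M_n|.\tag{12}$$

If $\alpha>1/2$, then a.s. $M_n$ has a nonzero limit and the maximum is $o(n^\alpha)$. If $\alpha=1/2$, then $|M_n|\ge c(\log n)^{1/3}$ with probability tending to 1. In this case Doob's inequality on dyadic intervals bounds the expected maximum by
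$$C\sum_{l\ge0}\sqrt{n2^{-l}(l+1)}=O(\sqrt n).$$
So the right side of (12) exceeds $2\psi(Kn)+2K$ with probability tending to 1, and eventually a.s. if $\alpha>1/2$.

On that event, take a subword $v$ of $x_n$ with $\|v\|\ge n/K^2$. Each vertex of $[e,x_n]$ is within distance $K$ of some $x_i$ with $1\le i\le n$. So the endpoints of $v$ are within $K$ of points $x_i,x_j$ with $|j-i|\ge n/(2K^3)$. Consequently
$$2\,\mathrm{disc}(v)\ge|\chi(v)|\ge|Z_j-Z_i|-2K\ge2\psi(Kn)\ge2\psi(\|v\|).$$
Thus $A_n$ holds. This proves Theorem 2(b). ∎

**The $\mu_t$-walk with $t\ne0$.** Here $(x_n)$ is the $\sigma_t$-walk on $F$, observed at an independent nondecreasing sequence of times. It converges to an infinite reduced word $\omega$. We compute the law of $\omega$ as in Dynkin and Malyutov [DM].

Let $q_s=q_{s^{-1}}\in(0,1)$ be the probability that the $\sigma_t$-walk ever hits $s$. Let $h_s=h_{s^{-1}}$ be the probability that $\omega$ begins with $s$. By the strong Markov property, $\omega$ begins with a reduced word $s_1\cdots s_k$ with probability $q_{s_1}\cdots q_{s_k}(1-h_{s_k})$.

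Hence $h_s=q_s/(1+q_s)$. Moreover, the letters of $\omega$ form an irreducible Markov chain with transition probabilities $h_{s'}/(1-h_s)$ for $s'\ne s^{-1}$. Its stationary law is proportional to $h_s(1-h_s)$.

Since $h_a+h_b=1/2$, this law can be uniform only if all $q_s$ have a common value $q$. First-step analysis would then give $q=\sigma_t(s)+(1-\sigma_t(s))q^2$. This forces $\sigma_t(s)=q/(1+q)$ for all $s$, contrary to $t\ne0$.

So the limiting letter frequencies of $\omega$ are not uniform. Consequently, a.s. for large $n$, every subword of length at least $n/K^2$ within the first $Kn$ letters of $\omega$ has discrepancy at least $cn$.

Finally, $\omega=x_n\omega'$, where $\omega'$ has the law of $\omega$ and is independent of $x_n$. The probability that at least $k$ letters of $x_n$ cancel in this product is at most $(\max_sq_s)^k$. So with probability tending to 1, $x_n$ agrees with a prefix of $\omega$ except in its last $\sqrt n$ letters. Hence $\mathbb P(A_n)\to1$, and $\ell(\mu_t)\le\varepsilon$. This proves Theorem 3. ∎

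## 6. Proof of Theorem 4

Let $X_i$ be the steps, and set
$$O=V_o\cap V_e,\quad D=V_o\setminus O,\quad\rho=\frac{|D|}m,\quad\beta=\frac{mq-1}{m-1},\quad\delta=\frac{\alpha-\beta}2 .$$
For a function $f$ on $V_o\cup V_e$, let $Hf(v)$ be the expected value of $f$ at the next step when $v$ is recalled, averaged over the two parities. Then
$$\mathbb E\big[f(X_{2k+1})+f(X_{2k+2})\mid\mathcal F_{2k}\big]=\frac1k\sum_{i\le2k}Hf(X_i)+O(1/k).$$
So if $Hf=\kappa f$ with $\kappa<1$, the process $k\mapsto\sum_{i\le2k}f(X_i)$ has exponent $\kappa$.

Direct computation gives the following eigenfunctions. Together with the constants, they span all functions.

| Eigenfunction | Eigenvalue |
|---|---|
| supported on $O$, with sum zero | $\alpha$ |
| odd, supported on $\pm D$, with sum zero on $D$ | $\delta$ |
| even, supported on $\pm D$, with sum zero on $D$ | $(\alpha+\beta)/2$ |
| $\mathbf 1_D-\mathbf 1_{-D}$ | $(1-\rho)\delta$ |
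| $\mathbf 1_{D\cup(-D)}-c_*$, when $O\ne\emptyset$ | $\kappa_*=\rho\alpha+(1-\rho)(\alpha+\beta)/2$ |

Here $c_*=(1-\alpha)\rho/(1-\kappa_*)$. Under the hypotheses of the theorem, all the eigenvalues that occur in the table are less than 1.

**(a)** The set $O$ is symmetric and omits 0, so $m\ge3$ and $\beta\ge-1/2$. If $\delta\ge1/2$, then $\alpha\ge1+\beta\ge-\beta$, which gives $\delta\le\alpha$. Hence $W_\delta$ and $W_{(1-\rho)\delta}$ are $O(W_\alpha)$. The coordinate functions are odd, so they are sums of eigenfunctions from rows 1, 2 and 4. The upper bound follows from (2).

Let $\mathbf S_n^O$ be the sum of the steps that lie in $O$. Negating all these steps preserves the law of the walk, so $\mathbb E|\mathbf S_n|^2\ge\mathbb E|\mathbf S_n^O|^2$. The process $\mathbf S_n^O/\gamma_n(\alpha)$, $n\ge2$, is a martingale.

At least $\lfloor n/2\rfloor$ past steps are admissible and $p<1$. So the next step lies in $O$ with probability bounded below. Since $\mathbb E|\mathbf S_n^O|^2=o(n^2)$, (1) shows that the martingale increments have second moment at least $c\gamma_n^{-2}$ for large $n$. Summing gives the lower bound.

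**(b), (c)** Put $Y_k=\mathbf S_{2k}$. On the brick-wall lattice, the two coordinates of $Y$ have exponents $\alpha=(3p-1)/2$ and $(1-\rho)\delta=(p-q)/2<1/2$. On the hexagonal lattice $O=\emptyset$, and the function in row 4 sums to zero over the first $2k$ steps. So both coordinates have exponent $\delta=3(p-q)/4$. This gives (H1).

By the table and (2), the empirical step frequencies are within $O(k^{-\eta})$ of their limits, outside events of probability $O(k^{-3})$. On the hexagonal lattice the limiting step law is uniform. On the brick-wall lattice it gives mass $c_*=(1-p)/(3-2p-q)\in(0,1)$ to the admissible vertical step, and $(1-c_*)/2$ to each horizontal step.

Up to an error $O(k^{-\eta})$, the next two steps are therefore independent, with opposite means and a common nondegenerate covariance. For the brick-wall lattice this covariance is diagonal. After a linear change of coordinates, (H1) and (H2) hold with $\Psi=0$.

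Proposition 6 gives the stated thresholds. The limiting step laws have full support, so in the recurrent case every vertex is visited infinitely often, as in §4.1. ∎
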